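\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=15.5pt

\begin{titlepage}
\begin{center}
{\Large Late-Time Cosmology of Dilatonic Brane World}

\vspace{2cm}
{\large Abstract}
\end{center}

\noindent
We determine the late-time behavior of spatially flat cosmologies on a single
fine-tuned dilatonic brane from the full five-dimensional equations, with no
Ansatz for the bulk profile and no low-energy expansion. For initial data of
any size outside an apparent horizon, we prove that the solution exists
globally and that the brane universe approaches a scaling regime fixed by an
explicit minimization problem. For minimally coupled matter with
$\wp=w\varrho$ there are three regimes. Below a critical value $w_c<1/3$,
Brans--Dicke cosmology is recovered. Between $w_c$ and $1/3$, matter tracks the
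dark radiation of the bulk black hole. For $w\geq1/3$, matter drops out of the
Friedmann equation. In particular, however weak the dilaton coupling, the
conventional radiation era is only a transient: $8\pi G\varrho/3H^2$ decays as
the inverse logarithm of the scale factor.

\vspace{1cm}
\end{titlepage}

The idea that ordinary matter lives on a three-brane, while gravity also probes
extra dimensions, has been studied for more than twenty-five years
\cite{add,rs}. In the model of Randall and Sundrum (RS) \cite{rs}, a warped
fifth dimension binds the graviton to a brane of positive tension. A basic test
of any such model is whether it gives the usual expansion of the universe.

For the RS model the answer is known. Although the Friedmann equation on a
brane is quadratic in the matter density $\varrho$ \cite{bdl}, the tension
$\sigma$ supplies a linear term which dominates when $\varrho\ll\sigma$
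\cite{cgkt}. Moreover, the bulk is necessarily static, and it affects the brane
only through one constant, the mass of a black hole, which acts as dark
radiation \cite{bdel}. The equations on the brane therefore close.

Youm \cite{youm} extended the analysis to dilatonic branes and concluded that
the conventional Friedmann equations again hold at leading order in $\varrho$.
(See also Ref.~\cite{mw}.) However, the bulk now carries waves, and his
equation contains the dilaton velocity, which the equations on the brane do not
determine. Later work has handled this in several ways. Exact solutions exist
for static or separable bulks, but they require special matter couplings
\cite{cr,lr}. One may close the system by dropping the unknown bulk term
\cite{bbd}. The moduli space approximation and the gradient expansion lead to
scalar-tensor theories \cite{bbdr,ks}, without a bound on the accumulated
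error. A small bulk black hole has been treated perturbatively \cite{yk}, and
recent work describes the black hole as a fluid at low energy, with the dilaton
fixed on the brane by a potential \cite{fmq}. Langlois and
Rodr\'{\i}guez-Mart\'{\i}nez \cite{lr} asked whether the generic solutions of
the bulk-brane system have attractors. To our knowledge this has not been
settled in the five-dimensional theory. In this note we settle it for the flat
one-brane model of Ref.~\cite{youm}. We prove global existence for large data
and find the limit of every such solution. The outcome is stated in
Eqs.~(\ref{main1})--(\ref{main3}) and made explicit in Eqs.~(\ref{table}) and
(\ref{rad}).

The action is
\begin{equation}
S=\int d^5x\sqrt{-\hat g}\left[\frac{\cal R}{2\kappa_5^2}
-\frac43(\partial\phi)^2-\Lambda e^{-2\alpha\phi}\right]
+\int d^4x\sqrt{-g}\left[{\cal L}_{mat}-\sigma e^{-\alpha\phi_0}\right],
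\end{equation}
with ${\bf Z}_2$ symmetry across the brane. A subscript $0$ denotes a value on
the brane. We take $\alpha\neq0$, $\Lambda<0$ and the fine-tuned tension
$\sigma=8[3\Lambda/(9\alpha^2-32\kappa_5^2)]^{1/2}$, and we write
\begin{equation}
\nu=\frac{9\alpha^2}{8\kappa_5^2},\qquad \lambda=4-\nu,\qquad L=2+\nu,\qquad
b=\frac\nu L,\qquad \ell=\frac6{\kappa_5^2\sigma}.
\end{equation}
Thus $0<\nu<4$, $\lambda+L=6$ and $\kappa_5^2\Lambda=-3\lambda/2\ell^2$.
Without matter there is a static wall \cite{youm}, whose scale factor $a$
satisfies $e^{\alpha\phi}\propto a^\nu$. This suggests the variables
\begin{equation}
x=\ln a,\qquad \chi=x-\alpha\phi/\nu ,
\end{equation}
so that $\chi$ is constant for the static wall.

A metric with flat, homogeneous and isotropic spatial sections can be written
as
\begin{equation}
d\hat s^2=\ell^2e^{2\alpha\phi}\,h+a^2d\vec r^{\,2},
\end{equation}
where $h$ is a two-dimensional Lorentzian metric. (The conformal factor is the
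one familiar from the higher-dimensional description of exponential potentials
\cite{kask}.) The bulk equations are
\begin{equation}
{\cal R}_{MN}=\frac{3\alpha^2}{\nu}\partial_M\phi\,\partial_N\phi
-\frac{\lambda}{\ell^2}e^{-2\alpha\phi}\hat g_{MN},\qquad
\alpha\hat\Box\phi=\frac{\nu\lambda}{\ell^2}e^{-2\alpha\phi}.
\end{equation}
We have ${\cal R}_{ij}=-\hat g_{ij}\hat\Box x$, and
${\cal R}_{kk}=-3a^{-1}\hat\nabla_k\hat\nabla_ka$ for a null vector $k$
orthogonal to the spatial sections. In terms of the connection $\nabla$ of
$h$, this gives
\begin{gather}
\nabla\cdot(a^3\nabla x)=\lambda a^3,\qquad \nabla\cdot(a^3\nabla\chi)=0,
\label{wave}\\
k^ak^b\left[\nabla_a\nabla_bx+(1-\nu)\nabla_ax\nabla_bx
+\nu\nabla_a\chi\nabla_b\chi\right]=0. \label{null}
\end{gather}
The remaining Einstein equation follows from the Bianchi identity wherever
$\nabla x\neq0$. We define a quasi-local mass $m$ (compare Ref.~\cite{ms}) by
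\begin{equation}
f\equiv|\nabla x|^2=1-ma^{-\lambda}.
\end{equation}
Eqs.~(\ref{wave}) and (\ref{null}) determine the whole Hessian of $x$, and
they yield
\begin{equation}
\nabla_am=2\nu a^\lambda\left(\nabla_a\chi\nabla_b\chi
-\tfrac12h_{ab}|\nabla\chi|^2\right)\nabla^bx. \label{gradm}
\end{equation}

We use as coordinates $x$ and a label $v$ of the ingoing light rays, which are
those that leave the brane:
\begin{equation}
h=2B\,dv\,dx-B^2f\,dv^2,\qquad B>0 .
\end{equation}
The derivative along outgoing rays is $D=\partial_v+\frac12Bf\partial_x$. With
$\Pi=D\chi$, the field equations become
\begin{gather}
B_x=(1-\nu+\nu\chi_x^2)B,\qquad m_x=\nu a^\lambda f\chi_x^2,\qquad
(a^3Bf)_x=\lambda a^3B, \label{radial}\\
Dm=2\nu a^\lambda\Pi^2/B, \label{Dm}\\
D\chi_x=-\tfrac32\Pi+\left(\tfrac34f-\tfrac12\lambda\right)B\chi_x,\qquad
(a^{3/2}\Pi)_x=-\tfrac34a^{3/2}Bf\chi_x. \label{transport}
\end{gather}
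The last equation in (\ref{radial}) follows from the first two, and the two
equations (\ref{transport}) are equivalent forms of the wave equation for
$\chi$. Since that equation is a conservation law, there is a potential $P$
with
\begin{equation}
P_x=-a^3\chi_x,\qquad P_v=a^3(\chi_v+Bf\chi_x),\qquad DP=a^3\Pi. \label{P}
\end{equation}

Let the brane be at $x=X(v)=\ln a_0$, and let $v$ be its proper time in the
metric $h$. Cosmic time is then given by $dt=\ell e^{\alpha\phi_0}dv$. An
overdot denotes $d/dv$ along the brane. The matter consists of finitely many
fluids with $\wp_i=w_i\varrho_i$ and $\varrho_i>0$. We set
\begin{equation}
\epsilon_i=\frac{\varrho_ie^{\alpha\phi_0}}{\sigma},\qquad
\epsilon=\sum_i\epsilon_i,\qquad j=\sum_ic_i\epsilon_i,\qquad
\gamma_i=3(1+w_i)-\nu c_i .
\end{equation}
For minimally coupled matter $c_i=1$. We allow arbitrary constants $c_i$,
because this covers matter coupled to the dilaton, as explained at the end. If
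$n$ is the unit normal pointing out of the bulk, the junction conditions and
the conservation law of Ref.~\cite{youm} read
\begin{equation}
n\cdot\nabla x=1+\epsilon,\qquad n\cdot\nabla\chi=j,\qquad
\dot\epsilon_i=-(\gamma_i\dot X+\nu c_i\dot\chi_0)\epsilon_i. \label{bc}
\end{equation}
When $\dot X\neq0$, the junction condition involving the pressure follows from
these by the Codazzi equation. Our only assumption on the fluids is
\begin{equation}
\gamma_i>0 , \label{hyp}
\end{equation}
which says that they dilute relative to the tension at fixed $\chi$. For
minimal coupling it means $w_i>-1+\nu/3$. This includes radiation for every
$\nu$, and dust for $\nu<3$.

We now derive the exact equations on the brane. The first condition in
(\ref{bc}) gives $f_0=(1+\epsilon)^2-\dot X^2$, that is,
\begin{equation}
E\equiv\dot X^2=2\epsilon+\epsilon^2+\mu,\qquad \mu\equiv m_0a_0^{-\lambda}.
\label{fried}
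\end{equation}
The Hubble parameter is $H=\ell^{-1}e^{-\alpha\phi_0}\sqrt E$. The term
$2\epsilon$ is the conventional one, with
$8\pi G=\kappa_5^4\sigma e^{-\alpha\phi_0}/6$, so the density parameters are
\begin{equation}
\Omega_i=\frac{8\pi G\varrho_i}{3H^2}=\frac{2\epsilon_i}{E},\qquad
\Omega=\sum_i\Omega_i .
\end{equation}
The conventional Friedmann equation is the statement $\Omega=1$. The unit
tangent and normal are $\partial_v+\dot X\partial_x$ and
$n=\partial_v+(1+\epsilon)\partial_x$, and
\begin{equation}
B_0=\frac1{1+\epsilon-\dot X},\qquad \dot\chi_0=j-\frac{(\chi_x)_0}{B_0},
\qquad \Pi_0=\frac{\dot\chi_0+j}2. \label{bvals}
\end{equation}
The tangential component of Eq.~(\ref{gradm}) is
\begin{equation}
\dot\mu=-\lambda\mu\dot X+\nu\left[2(1+\epsilon)j\dot\chi_0
-\dot X(\dot\chi_0^2+j^2)\right]. \label{mudot}
\end{equation}
Let a prime denote $d/dX$, and put
\begin{equation}
s=\chi_0'=1-\frac\alpha\nu\frac{d\phi_0}{d\ln a_0}.
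\end{equation}
When Eq.~(\ref{fried}) is differentiated, the terms linear in $s$ cancel, and
\begin{equation}
-E'=2(1+\epsilon)\sum_i\gamma_i\epsilon_i+\lambda\mu+\nu Es^2+\nu j^2.
\label{Eprime}
\end{equation}
For $c_i=1$ this is the Friedmann-type equation of Ref.~\cite{youm} in our
variables. Our task is to find the function $s$, which it leaves undetermined.

Initial data are given on the ray $v=0$, with $X(0)=0$. We choose any $x_h<0$,
any smooth function $\chi$ on $[x_h,0]$ and any $\epsilon_i(0)>0$. We require
$x_h$ to be an apparent horizon, so that $m=m_h\equiv e^{\lambda x_h}$ there.
Eq.~(\ref{radial}) then determines $m$, with $0<f<1$ on $(x_h,0]$, and we take
$\dot X=+\sqrt E$. We call such data admissible. The waves and the densities
may be arbitrarily large, and $m_h$ may be arbitrarily small. We show later
that, for $\nu<5/2$, a horizon forms even if the bulk starts as the static
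wall.

First, we construct the solution. Take $\chi_x$ and $(X,\epsilon_i,\mu)$ as
unknowns. On each ray $v=\mbox{const}$, the functions $B$, $f$ and $\Pi$ are
found by integrating Eq.~(\ref{radial}) and the second equation of
(\ref{transport}) inward from the brane, using (\ref{bvals}) and $f_0=1-\mu$.
They are locally Lipschitz functionals of the unknowns in the supremum norm.
What remains is the transport equation for $\chi_x$, coupled to the ordinary
differential equations (\ref{bc}), (\ref{fried}) and (\ref{mudot}). No
characteristic enters the region between the brane and the outgoing ray from
$x_h$, since $\frac12B_0f_0-\dot X=1/(2B_0)>0$. The usual iteration along
characteristics, as in Ref.~\cite{chr}, is bounded in $C^1$ and contracts in
$C^0$. It gives a unique smooth local solution. The time of existence is
controlled by the length of the initial ray, the $C^1$ norm of $\chi_x$, and
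upper bounds on $E$, $1/E$ and $B_0$. Eq.~(\ref{Dm}) has not been used, but the
difference ${\cal C}$ of its two sides obeys
${\cal C}_x=-\nu\chi_x^2{\cal C}$ and vanishes on the brane by (\ref{mudot}).
Hence it holds everywhere.

Let ${\cal D}$ be the exterior region $f\geq0$. Since $a^3Bf$ increases with
$x$, each ingoing ray meets ${\cal D}$ in an interval that ends on the brane.
By Eq.~(\ref{Dm}), $Df\leq\frac12\lambda B(1-f)f$, so outgoing rays can leave
${\cal D}$ but cannot enter it. Every point of ${\cal D}$ is therefore joined
to the initial ray by an outgoing ray within ${\cal D}$. From $Dm\geq0$ and
Eq.~(\ref{radial}) we obtain, in ${\cal D}$,
\begin{equation}
m_h\leq m(v,x)\leq m_0(v),\qquad x\geq x_h,\qquad 0\leq f<1,\qquad
B\leq B_0e^{(1-\nu)(x-X)}. \label{apriori}
\end{equation}
In particular $\mu>0$, and Eq.~(\ref{Eprime}) gives
$-E'\geq\gamma_{\rm min}E$, where $\gamma_{\rm min}>0$ is the smallest of
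$\lambda$ and the $\gamma_i$. Thus
\begin{equation}
m_he^{-\lambda X}\leq E\leq E(0)\,e^{-\gamma_{\rm min}X}. \label{decay}
\end{equation}
Maximizing the right side of (\ref{mudot}) over $\dot\chi_0$, we find
\[
\mu'\leq-\lambda\mu+\nu j^2(1-\mu)/E\leq-\lambda\mu+\nu(1-\mu)\max_ic_i^2 .
\]
So $\mu$ stays below a constant smaller than one, and
$B_0=(1+\epsilon+\dot X)/(1-\mu)$ is bounded. The brane never reaches the
horizon.

On a bounded interval of $v$, it follows that $x$, $f$ and $B$ are bounded in
${\cal D}$. The second equation of (\ref{transport}) gives
$|\Pi|\leq C(1+\sup_x|\chi_x|)$, and the first then bounds $\chi_x$ by
Gronwall's inequality. This also keeps $B$ and the $\epsilon_i$ away from
zero. The derivative $\chi_{xx}$ obeys a linear transport equation with
bounded coefficients, so it is bounded too. The local construction can
therefore be restarted from the apparent horizon with a uniform time step.
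Hence the solution exists in ${\cal D}$ for all $v\geq0$. By (\ref{decay}),
$X\to\infty$ and $E\to0$, so the low-energy regime is always reached.

From now on $\oo$ stands for any quantity bounded by $Ce^{-\eta X}$ at large
$X$, with constants $C,\eta>0$ that may depend on the solution. For example,
$E=\oo$.

Next, we bound the potential $P$. Integrate $DP=a^3\Pi$ along the outgoing ray
that ends at a point $(v,x)$ of ${\cal D}$. The Cauchy--Schwarz inequality and
Eqs.~(\ref{Dm}) and (\ref{apriori}) give
\begin{equation}
|P(v,x)|\leq C+\left(\frac{m_0(v)}\nu\right)^{1/2}
\left(\frac12\int a^LB\,dv\right)^{1/2},
\end{equation}
where $C$ bounds $P$ on the initial ray. Write $B=Bf+B(1-f)$. Since
$dx=\frac12Bf\,dv$ along the ray, the first part contributes at most
$e^{Lx}/L$ to the last bracket. For the second part, (\ref{apriori}) gives
$1-f\leq(1-f)^{3/4}\leq\mu^{3/4}e^{-3\lambda(x-X)/4}$, and therefore
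\[
a^LB(1-f)\leq B_0a_0^L\mu^{3/4}e^{3\nu(x-X)/4}\leq B_0a_0^LE^{3/4}.
\]
As $dv=dX/\sqrt E$, this part contributes at most
$C\int e^{LX}E^{1/4}dX=a_0^L\,\oo$. Finally,
$a_0^3\sqrt E\geq\sqrt{m_h}\,e^{LX/2}$ by (\ref{decay}). We conclude that,
uniformly in ${\cal D}$,
\begin{equation}
b\left(\frac{LP(v,x)}{a_0^3\sqrt E}\right)^2\leq\frac\mu E\,e^{L(x-X)}+\oo .
\label{Pbound}
\end{equation}
Define on the brane
\begin{equation}
q=\frac{LP_0}{a_0^3\sqrt E},\qquad \Omega_h=1-\Omega-bq^2,\qquad \xi=s-q .
\end{equation}
Since $\mu/E\leq1-\Omega$, Eq.~(\ref{Pbound}) shows that
\begin{equation}
\Omega_h\geq-|\oo|,\qquad bq^2\leq1+|\oo| . \label{positivity}
\end{equation}
One may think of $bq^2$ as the density parameter of the dilaton zero mode, and
of $\Omega_h$ as that of the dark radiation. The function $\xi$ measures the
effect of the Kaluza--Klein modes on the brane.

We do not assume that $\xi$ is small. Instead we show that it is, up to small
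errors, the derivative of a small quantity:
\begin{equation}
\xi=\zeta'+(1+\xi^2)\,\oo,\qquad \zeta=\oo . \label{osc}
\end{equation}
Consider the layer $X-d\leq x\leq X$, where $d=\eta_1X$ and $\eta_1>0$ is a
small constant. Below, $C_1$ is a numerical constant, and $\eta_1$ is chosen so
that $e^{C_1d}\sqrt E=\oo$. By (\ref{apriori}), $1-f\leq Ee^{\lambda d}$ on the
part of the layer in ${\cal D}$. So for large $X$ the whole layer lies in
${\cal D}$, with $f\geq\frac12$. The equation for $m_x$ then gives
$\nu\int\chi_x^2dx\leq2Ee^{\lambda d}$ over the layer. Together with the
equation for $B_x$ and $B_0=1+O(\sqrt E)$, this yields
\begin{equation}
\int_{X-d}^X|\chi_x|\,dx=O(e^{C_1d}\sqrt E),\qquad
Bf=e^{(1-\nu)(x-X)}\left[1+O(e^{C_1d}\sqrt E)\right]. \label{layer}
\end{equation}
The function $Z=\chi-a^{-3}P$ satisfies $Z_v=a^{-3}BfP_x$ by Eq.~(\ref{P}).
By (\ref{Pbound}) and (\ref{layer}), $Z-\chi_0=O(e^{C_1d}\sqrt E)$ in the
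layer. Therefore
\begin{equation}
\zeta\equiv L\int_{X-d}^Xe^{L(x-X)}(\chi_0-Z)\,dx=\oo .
\end{equation}
In $\dot\zeta$, the derivatives of the limits and of the exponential carry a
factor $\dot X=\sqrt E$, so they contribute $O(e^{C_1d}E)$. In the term with
$Z_v$ the powers of $e^{x-X}$ cancel, because $L-3+(1-\nu)=0$. The error term
in $Bf$ contributes $O(e^{C_1d}E)$, after enlarging $C_1$, because
$|P_x|\leq a_0^3|\chi_x|$. Hence
\begin{equation}
\dot\zeta=(1-e^{-Ld})\dot\chi_0-La_0^{-3}\left[P_0-P(v,X-d)\right]
+O(e^{C_1d}E).
\end{equation}
Divide by $\sqrt E$ and apply (\ref{Pbound}) at $x=X-d$. The result is
$\zeta'=s-q+(1+|s|)\oo$. Since $q$ is bounded, this proves (\ref{osc}).

Eqs.~(\ref{decay}), (\ref{positivity}) and (\ref{osc}) are all that we need
from the bulk. Put $\Gamma=-E'/E$ and $J=\sum_ic_i\Omega_i$. Eqs.~(\ref{P})
and (\ref{bc}) give $\dot P_0=a_0^3j$, so we have exactly
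\begin{equation}
2q'=LJ+(\Gamma-6)q,\qquad (\ln\Omega_i)'=\Gamma-\gamma_i-\nu c_is .
\label{system}
\end{equation}
Let the index $I$ run over the fluids and the extra value $h$, with
$\gamma_h=\lambda$ and $c_h=0$. Then $\sum_I\Omega_I=1-bq^2$. Using
$\lambda b+\nu=6b$, we can write Eq.~(\ref{Eprime}) as
\begin{equation}
\Gamma-6=-\sum_I(6-\gamma_I)\Omega_I+\nu(2q\xi+\xi^2)+\oo . \label{Gamma}
\end{equation}
In particular, $q'$ and $\Omega_I'$ are $O(1+\xi^2)$. Integration by parts in
(\ref{osc}) then shows that
\begin{equation}
F(q)\,\xi=\left(F(q)\zeta\right)'+(1+\xi^2)\,\oo \label{parts}
\end{equation}
for any function $F$ that is smooth near the interval $bq^2\leq1$.

We now identify the attractor. For $bp^2<1$ define
\begin{equation}
\Gamma_I(p)=\gamma_I+\nu c_Ip,\qquad
\Psi(p)=\frac{6-\min_I\Gamma_I(p)}{\sqrt{1-bp^2}} . \label{Psi}
\end{equation}
The numerator is at least $L$, so $\Psi$ attains its minimum at an interior
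point $q_*$. Let $\Gamma_*=\min_I\Gamma_I(q_*)$, and call $I$ active if
$\Gamma_I(q_*)=\Gamma_*$. At the minimum, zero lies between the one-sided
derivatives of $\Psi$. Some convex combination of the active functions
$(6-\Gamma_I)/\sqrt{1-bp^2}$ is therefore stationary. If its weights are
$A_I$, this means
\begin{equation}
(6-\bar\gamma)q_*=L\bar c,\qquad \bar\gamma=\sum_IA_I\gamma_I,\qquad
\bar c=\sum_IA_Ic_I . \label{stationary}
\end{equation}
It follows that
\begin{equation}
6-\bar\gamma-\nu\bar cp=(6-\bar\gamma)(1-bq_*p),\qquad
6-\Gamma_*=(6-\bar\gamma)(1-bq_*^2)>0 . \label{alg1}
\end{equation}
We also have the identity
\begin{equation}
(1-bq_*p)^2-(1-bq_*^2)(1-bp^2)=b(p-q_*)^2 . \label{alg2}
\end{equation}
These relations imply $\Psi(p)>\Psi(q_*)$ for $p\neq q_*$. So the minimum is
unique, and any point with active weights satisfying (\ref{stationary}) is the
minimum.

To prove convergence, let $\Delta=1-bq_*q$ and consider
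\begin{equation}
W=A_h\ln\frac{m_ha_0^{-\lambda}}E+\sum_iA_i\ln\Omega_i-2\ln\Delta .
\end{equation}
This is modeled on the monotone functions of homogeneous cosmology \cite{wh}.
The first term contains the initial mass in place of $\Omega_h$, which is what
gives the Kaluza--Klein contribution a definite sign. By (\ref{positivity}),
$\Delta$ lies between two positive constants at large $X$. By (\ref{decay})
and $\Omega_i\leq1$, the function $W$ is bounded above. From (\ref{system})
and (\ref{alg1}),
\begin{equation}
W'=\Gamma-\bar\gamma-\nu\bar cs+\frac{2bq_*q'}\Delta
=\frac{\Gamma-6+\nu q_*J+(6-\bar\gamma)\Delta^2}\Delta-\nu\bar c\,\xi .
\end{equation}
With $U=\sum_I[\Gamma_I(q_*)-\Gamma_*]\Omega_I$, Eq.~(\ref{Gamma}) reads
\begin{equation}
\Gamma-6+\nu q_*J=-(6-\Gamma_*)(1-bq^2)+U+\nu(2q\xi+\xi^2)+\oo .
\label{Gamma2}
\end{equation}
Substituting this and using (\ref{alg1}) and (\ref{alg2}), we obtain
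\begin{equation}
W'=\frac{b(6-\bar\gamma)(q-q_*)^2+U+\nu\xi^2}\Delta+F(q)\xi+\oo,\qquad
F=\frac{2\nu q}\Delta-\nu\bar c .
\end{equation}
Each term of $U$ is nonnegative up to $\oo$. By (\ref{parts}), $F\xi$ is the
derivative of a small quantity plus an error, and the part of the error
proportional to $\xi^2$ is absorbed by $\nu\xi^2/\Delta$ at large $X$. Since
$W-F\zeta$ is bounded above,
\begin{equation}
\int^\infty\Big\{(q-q_*)^2+\xi^2+\sum_I[\Gamma_I(q_*)-\Gamma_*]\,|\Omega_I|
\Big\}\,dX<\infty . \label{finite}
\end{equation}

The derivatives of $q$ and $\Omega_I$ are now bounded by a constant plus an
integrable function, so these functions are uniformly continuous.
Eq.~(\ref{finite}) then forces $q\to q_*$, and $\Omega_I\to0$ for every
inactive $I$. Let $r$ denote any function with $\int_X^{X+1}|r|\to0$.
Inserting (\ref{Gamma2}) in (\ref{system}) gives
\[
2q'=(1-bq_*^2)\left[LJ-(6-\Gamma_*)q_*\right]+r .
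\]
The integral of $q'$ over an interval of any fixed length tends to zero, and
$J$ is uniformly continuous, so the square bracket tends to zero.
Eq.~(\ref{Gamma2}) now gives $\Gamma=\Gamma_*+r$. Consequently
\[
-(\ln H)'=\nu(1-s)+\tfrac12\Gamma=\theta_*+r,\qquad
\theta_*\equiv\nu(1-q_*)+\tfrac12\Gamma_* .
\]
If $\theta_*>0$, dominated convergence in $tH=\int_0^XH(X)\,du/H(X-u)$ shows
that $tH\to1/\theta_*$.

We have proved the following. \emph{Let $0<\nu<4$ and assume (\ref{hyp}). For
all admissible data, the solution exists outside the apparent horizon for all
$v\geq0$, and $a_0\to\infty$. If $q_*$ is the minimum point of (\ref{Psi}),
then}
\begin{gather}
\int^\infty\left[\alpha\frac{d\phi_0}{d\ln a_0}-\nu(1-q_*)\right]^2d\ln a_0
<\infty, \label{main1}\\
\Omega_I\to0\ \ (I\ \mbox{inactive}),\qquad \sum_I\Omega_I\to1-bq_*^2,\qquad
\sum_ic_i\Omega_i\to\frac{(6-\Gamma_*)q_*}L, \label{main2}\\
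tH\to\frac2{2\nu(1-q_*)+\Gamma_*}, \label{main3}
\end{gather}
\emph{the last provided that its denominator is positive.} The values on the
right do not depend on the data.

We now evaluate the limits for minimally coupled matter. Among the fluids,
only those with the smallest $w_i$ can be active. Call this value $w$ and put
$\delta=1-3w$, so that the numerator of $\Psi$ is $\max(L,\,L+\delta-\nu p)$.
Let $A$ be the weight of that fluid. Eq.~(\ref{stationary}) is solved by
$q_*=0$ and $A=0$ if $\delta\leq0$. If $\delta>0$ and
$\delta(\delta+L)\leq\nu L$, it is solved by $q_*=\delta/\nu$ and
$A=q_*/(1-bq_*^2)$. Otherwise it is solved by $q_*=L/(L+\delta)$ and $A=1$.
The last two cases meet at
\begin{equation}
w_c=\frac{4+\nu-\sqrt{(2+\nu)(2+5\nu)}}6=\frac{1-\nu}3+O(\nu^2).
\end{equation}
In every case $\theta_*>0$. The limits are as follows, the last column being
understood in the sense of (\ref{main1}):
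\begin{equation}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
 & \Omega & tH & \alpha\,d\phi_0/d\ln a_0\\ \hline
w<w_c & 1-\dfrac{\nu(2+\nu)}{(3-3w+\nu)^2} &
\dfrac{2(3-3w+\nu)}{9(1-w^2)+4\nu} & \dfrac{\nu(1-3w)}{3-3w+\nu}\\
w_c\leq w<\frac13 & \dfrac{1-3w}\nu & \dfrac2{2+6w+\nu} & \nu-1+3w\\
w\geq\frac13 & 0 & \dfrac2{4+\nu} & \nu
\end{array}
\label{table}
\end{equation}
So $\Omega$ never tends to one, although the $\varrho^2$ term always becomes
negligible. The dilaton kinetic term in the equation of Ref.~\cite{youm}
remains, on average, of order $H^2$.

The first row is Nariai's solution \cite{nariai} of Brans--Dicke theory with
$\omega=3/\nu$, the value known from the effective actions \cite{bbdr,yk}. Our
result shows that this solution gives the exact late-time limit when $w<w_c$,
and that it does not when $w>w_c$. Dust lies in the first row for
$\nu<(\sqrt{13}-1)/2$, and then $tH\to\frac23-\frac2{27}\nu+O(\nu^2)$. The
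truncation of Ref.~\cite{bbd} gives $\frac23-\frac2{45}\nu$ instead, so the
bulk term dropped there matters at first order. The second row is a tracking
regime, of the kind known for four-dimensional exponential potentials
\cite{clw}, in which the fluid being tracked is the dark radiation. The third
row is the expansion law of an empty brane moving away from a static black
hole \cite{cr,lr}.

Pure radiation lies on the edge of the third row, and we can find the rate at
which it drops out. Here $\gamma=\lambda$, and Eqs.~(\ref{Eprime}) and
(\ref{system}) give exactly
\begin{equation}
\Gamma=\lambda+\nu s^2+4\epsilon^2/E,\qquad
(\ln\Omega)'=\nu s(s-1)+4\epsilon^2/E . \label{radexact}
\end{equation}
Since $q_*=0$, $s^2$ is integrable, and $\int\xi\,dX$ converges by
(\ref{osc}). So $\Omega/\hat\Omega\to1$ for a suitable solution of
$\hat\Omega'=-\nu q\hat\Omega$. The ratio $Q=q/\hat\Omega$ satisfies
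\[
Q'=\frac L2\frac\Omega{\hat\Omega}-\left(\frac L2-\nu q-\frac\nu2s^2
-\frac{2\epsilon^2}E\right)Q .
\]
Each correction to $L/2$ in the bracket either tends to zero or is integrable,
so $Q\to1$. Then $(1/\hat\Omega)'=\nu Q\to\nu$, which means that
\begin{equation}
\frac{8\pi G\varrho}{3H^2}=\frac{1+o(1)}{\nu\ln a_0}. \label{rad}
\end{equation}
Thus no admissible solution approaches the conventional radiation era with
constant dilaton and $a_0\propto t^{1/2}$. That era can still last long when
$\nu$ is small, because (\ref{radexact}) implies $(\ln\Omega)'\geq-\nu/4$.

One might hope to avoid these conclusions by starting without a black hole.
Suppose then that $\chi$ is constant and $m=0$ on the whole initial ray, as
for the static wall, and that $j(0)\neq0$, which always holds for minimal
coupling. We show that a horizon forms if $\nu<5/2$, by an argument in the
spirit of Ref.~\cite{chr2}. Follow the outgoing ray that starts at a very
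negative $x=y$. The existence proof applies between this ray and the brane for
as long as $f>0$ on the ray. Assume that this remains so up to
$v_1=Ke^{\lambda y}$, where $K$ is fixed. For small $v$ the values on the
brane do not depend on $y$, and $m_0=O(v)$, $\Pi_0=j(0)+O(v)$. As
$y\to-\infty$, we have $v_1e^{(1-\nu)y}=Ke^{(5-2\nu)y}\to0$. Since
$Dx\leq Ce^{(1-\nu)x}$, the ray stays in $x\leq y+1$. By (\ref{radial}),
(\ref{transport}) and the Cauchy--Schwarz inequality,
\[
\left|a^{3/2}\Pi-a_0^{3/2}\Pi_0\right|^2\leq Cm_0\int_y^Xe^{(1-\nu)x}dx\to0
\]
uniformly for $v\leq v_1$. Eq.~(\ref{Dm}) and $B\leq Ca^{1-\nu}$ then give
$Dm\geq C_2\,j(0)^2$, with $C_2>0$ independent of $K$ and $y$. For large $K$
this makes $m>e^{\lambda(y+1)}\geq a^\lambda$ at $v_1$, contradicting $f>0$.
So $f$ vanishes on the ray at some $v\leq v_1$. The data on the ingoing ray
through that point are admissible, and all our conclusions apply.

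Finally, we turn to matter that couples to the dilaton. Let the $i$th fluid
couple minimally to $e^{2\beta_i\phi}g_{\mu\nu}$. Then
$\varrho_i\propto a_0^{-3(1+w_i)}e^{(1-3w_i)\beta_i\phi_0}$, and the modified
dilaton junction condition of Ref.~\cite{youm} takes the form (\ref{bc}) with
\begin{equation}
c_i=1+(1-3w_i)\beta_i/\alpha .
\end{equation}
So Eqs.~(\ref{main1})--(\ref{main3}) hold under (\ref{hyp}), with $a_0$ and
$t$ referring to $g_{\mu\nu}$. For a single fluid with $c\neq0$, put
$\delta=\lambda-\gamma$. If $\delta\leq0$, then $\Omega\to0$. If $\delta>0$,
the same minimization as before gives
\begin{equation}
\Omega\to\frac\delta{\nu c^2}\quad\mbox{for }\ \delta(\delta+L)\leq\nu Lc^2,
\qquad
\Omega\to1-\frac{\nu Lc^2}{(L+\delta)^2}\quad\mbox{otherwise}.
\end{equation}
The conventional value $\Omega=1$ can therefore be approached only if $c=0$,
which is the special coupling that allows a static bulk \cite{lr}. Our proof
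uses spatial flatness for the conservation law in (\ref{wave}), and it uses
the positivity of $m$, which can fail when a brane of negative tension is
present. It does not cover curved spatial sections or the two-brane model.

\end{document}
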